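\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\od}{\bar{d}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{question}{Open Problem}
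\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\Large\bf Cotangent homology of the cone over a flag variety \\
and the square of its ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $H^{1}(\CI_{X}^{2}(k))=0$ for all $k \ne 2$, where $\CI_{X}$
is the ideal sheaf of an arbitrary complex flag variety $X=G/P$, embedded by
an arbitrary ample line bundle. This answers a question of Wahl.
Also, we prove that for every $i \ge 1$, the $i$-th Andr\'e-Quillen homology
module of the cone over $X$ lives in the single degree $i+2$.
As consequences, we show that the square of the homogeneous ideal of $X$ is
saturated in all degrees other than $3$, and we compute the characters of all
these homology modules.
\end{abstract}

\section{Introduction.}

Let $G$ be a simply connected semisimple algebraic group over $\BC$, let
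$\Fg$ be its Lie algebra, and let $V=V(\lambda)$ be the irreducible
$G$-module with highest weight $\lambda \ne 0$. The orbit $X \subset \BP(V)$
of the highest weight line is a flag variety $G/P$; every flag variety,
embedded by the complete linear system of an ample line bundle, arises in
this way. We write $\CI_{X}$ for the ideal sheaf of $X$,
$I \subset S:=\Sym(V^{\ast})$ for its homogeneous ideal, and $A:=S/I$ for the
coordinate ring of the affine cone $\widehat{X} \subset V$. By a theorem of
Kostant (see \cite{Li}), the ideal $I$ is generated by quadrics, and
Bezrukavnikov \cite{Be} and Inamdar and Mehta \cite{IM} showed that $A$ is a
Koszul algebra.

Much less is known about the square of the ideal. In \cite{W2}, Wahl studied
the condition
\begin{equation*}
H^{1}(\BP(V),\,\CI_{X}^{2}(k))=0 \quad \text{for all } k \ge 3
\tag{$\ast$}
\end{equation*}
for smooth projective varieties, as an analog of projective normality. For a
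projectively normal variety, it says that the torsion submodule $\tau(A)$ of
the module $\Omega_{A}$ of K\"ahler differentials lives in degree $2$. For a
canonical curve, it forces certain obstructions to deforming the cone to
vanish, and it is used in this way in the characterization of hyperplane
sections of K3 surfaces by Arbarello, Bruno, and Sernesi \cite{ABS}. Wahl
proved $(\ast)$ for all sufficiently ample embeddings of a given variety and
for the Veronese embeddings of projective spaces, and asked whether it holds
for $X=G/P$. Christophersen and Ilten \cite{CI} answered this question for
Grassmannians in the Pl\"ucker embedding, by computations with Bott's
theorem.

In this paper, we answer Wahl's question affirmatively for every $G$ and
every $\lambda$; the precise statements are Theorem~\ref{thm:main}\,(1) and
Corollary~\ref{cor:wahl}. The proof does not use the classification of root
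systems.

Furthermore, we show that this is the first of an infinite sequence of
vanishing theorems. Let $T_{i}(A)$, $i \ge 0$, be the homology modules of the
cotangent complex $\BL$ of $A$ over $\BC$, so that $T_{0}(A)=\Omega_{A}$. We
prove that $T_{i}(A)$ is concentrated in degree $i+2$ for every $i \ge 1$;
see Theorem~\ref{thm:main}\,(2). For $i=1$, this means that a form of degree
at least $4$ is singular along $X$ only if it belongs to $I^{2}$; see
Corollary~\ref{cor:symbolic}.

Finally, since at most one of the modules $\tau(A),\,T_{1}(A),\,T_{2}(A),\,
\dots$ is nonzero in any given degree, each of them can be read off from an
Euler characteristic. The resulting character formula is
Corollary~\ref{cor:char}.

Our main tool is the operator $\Delta$ that measures, in degree $k$, the
difference between the Casimir operator and its value on $V(k\lambda)$. On an
equivariant $A$-module, $\Delta$ is a differential operator of order one. We
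augment $\BL$ by a module $\Gamma$ of infinitesimal stabilizers, and show
that the symbol of $\Delta$ on the augmented complex is null-homotopic. Hence
$\Delta$ acts on this complex, up to homotopy, by an $A$-linear map. A
comparison of eigenvalues then reduces the problem to showing that $\Gamma$
has a linear free resolution, which we deduce from Lusztig's canonical bases
of tensor products \cite{Lu}.

Let us mention some related work. In \cite{Ku}, Kumar proved an earlier
conjecture of Wahl \cite{W1}, the surjectivity of Gaussian maps on $G/P$;
this describes $\Omega_{A}/\tau(A)$, and we use it only for the character
formula. In \cite{BEL}, Bertram, Ein, and Lazarsfeld proved vanishing
theorems for powers of the ideal sheaf of any smooth variety, in a range of
degrees that depends on the codimension. For Segre products of two projective
spaces, Corollary~\ref{cor:symbolic} is contained in the description of
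powers of determinantal ideals by De Concini, Eisenbud, and Procesi
\cite{DEP}. The idea of locating homology by means of Casimir eigenvalues
goes back to Kostant \cite{Ko}.

The paper is arranged as follows. In \S\S\ref{subsec:ring} and
\ref{subsec:cotangent}, we collect standard facts about $A$ and its cotangent
complex, and in \S\ref{subsec:defect}, we introduce $\Delta$. The main
theorem is stated in \S\ref{subsec:main}. In \S\ref{subsec:aug}, we construct
the augmented complex and state two propositions about it; these are proved
in \S\S\ref{subsec:prf-linear} and \ref{subsec:prf-lift}, and the main
theorem is derived from them in \S\ref{subsec:prf-main}. The consequences are
given in \S\S\ref{subsec:square} and \ref{subsec:char}, and
\S\ref{subsec:question} contains a question about higher powers of $I$.

\section{Cones over flag varieties.}

\subsection{The homogeneous coordinate ring.}
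\label{subsec:ring}

Fix a Borel subgroup $B \subset G$ and a maximal torus in it. Let
$(\cdot\,,\cdot)$ denote the Killing form and the induced form on weights,
$\le$ the dominance ordering, and $\rho$ the half sum of the positive roots.
We put $c(\mu):=(\mu,\,\mu+2\rho)$; if $\mu < \nu$ are dominant weights, then
$c(\mu) < c(\nu)$. Let $v_{\lambda} \in V$ be a highest weight vector, so
that $\widehat{X} \setminus \{0\}=G \cdot v_{\lambda}$. By the Borel-Weil
theorem,
\begin{equation*}
A_{k}=H^{0}(X,\,\CO_{X}(k))=V(k\lambda)^{\ast} \quad \text{for } k \ge 0.
\end{equation*}
We write $\Fm:=\bigoplus_{k \ge 1}A_{k}$ and $\BC=A/\Fm$. Unadorned tensor
products are over $\BC$.

A graded $G$-module is a direct sum $N=\bigoplus_{k}N_{k}$ of
finite-dimensional $G$-modules. An equivariant $A$-module is a graded
$G$-module $N$ with an $A$-module structure for which $A \otimes N
\rightarrow N$ is a homomorphism of graded $G$-modules. The word ``degree''
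refers to this grading; for the position in a complex, we say ``homological
degree''.

Let $Q$ be the kernel of the multiplication $V^{\ast} \otimes V^{\ast}
\rightarrow A_{2}$, that is, the annihilator of $V(2\lambda) \subset V
\otimes V$. We put $K_{0}:=\BC$, $K_{1}:=V^{\ast}$, and
\begin{equation*}
K_{p}:=\bigcap_{j=1}^{p-1}
(V^{\ast})^{\otimes (j-1)} \otimes Q \otimes (V^{\ast})^{\otimes (p-j-1)}
\quad \text{for } p \ge 2,
\end{equation*}
with $K_{p}$ placed in degree $p$. The Koszul property of $A$ (\cite{Be},
\cite{IM}) says that $A$ is the quotient of the tensor algebra of $V^{\ast}$
by the ideal generated by $Q$, and that $K_{\bullet} \otimes A$ is a free
resolution of $\BC$. Thus, for every $A$-module $N$, the complex
$K_{\bullet} \otimes N$, whose differential multiplies the last tensor factor
of $K_{p}$ into $N$, computes $\Tor^{A}_{\bullet}(\BC,\,N)$. In particular,
$\Tor^{A}_{p}(\BC,\,\BC)=K_{p}$.

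\begin{dfn}
A graded $G$-module $N$ is called bounded if $(\xi,\,\lambda) \le
k(\lambda,\,\lambda)$ for every $k$ and every weight $\xi$ of the dual module
$N_{k}^{\ast}$. It is called strictly bounded if all these inequalities are
strict.
\end{dfn}

\begin{rem} \label{rem:bounded}
Both properties pass to subquotients. A tensor product of bounded modules is
bounded, and it is strictly bounded if one of the factors is. Every weight
$\xi$ of $V$ satisfies $(\xi,\,\xi) \le (\lambda,\,\lambda)$, and hence
$(\xi,\,\lambda) < (\lambda,\,\lambda)$ unless $\xi=\lambda$. It follows that
$A$ is bounded, and that $Q$ and all the $K_{p}$, $p \ge 2$, are strictly
bounded.
\end{rem}

\subsection{The cotangent complex.}
\label{subsec:cotangent}

We refer to \cite{Q} and \cite[\S7.2]{Av} for the facts recalled here. Let
$\ve:R \rightarrow A$ be a minimal model of $A$. Thus $R$ is the free
graded-commutative algebra on a space $W=\bigoplus_{n \ge 0}W_{n}$, with
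$W_{n}$ in homological degree $n$ and $W_{0}=V^{\ast}$; it carries a
differential $\partial$ whose image consists of decomposable elements; and
$\ve$ is a surjective quasi-isomorphism of DG algebras. As $G$ is reductive,
we can take the $W_{n}$ to be graded $G$-modules, and $\partial$, $\ve$ to be
homomorphisms of graded $G$-modules. The space $\Tor^{A}(\BC,\,\BC)$ is
isomorphic, compatibly with degrees and the action of $G$, to the free
graded-commutative algebra on $W$ with homological degrees raised by one.
Therefore $W_{n}$ is isomorphic to a direct summand of $K_{n+1}$, and so
\begin{equation} \label{eq:W}
\text{$W_{n}$ is concentrated in degree $n+1$, and is strictly bounded if
$n \ge 1$.}
\end{equation}

We will call a DG $R$-module semifree if it has an $R$-basis whose
homological degrees are bounded below. If $F$ is semifree, then $F
\rightarrow A \otimes_{R} F$ is a quasi-isomorphism, and every $R$-linear
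chain map from $F$ to an acyclic DG $R$-module is null-homotopic through an
$R$-linear homotopy. Every DG $R$-module that is bounded below in homological
degree receives a quasi-isomorphism from a semifree one.

Let $\Omega_{R}=R \otimes dW$ be the module of differentials of $R$; it is
semifree, and the universal derivation $d:R \rightarrow \Omega_{R}$ preserves
both gradings and commutes with $\partial$. The cotangent complex of $A$ is
the complex of equivariant $A$-modules
\begin{equation*}
\BL:=A \otimes_{R} \Omega_{R}, \qquad \BL_{n} \cong A \otimes W_{n},
\end{equation*}
and $T_{i}(A):=H_{i}(\BL)$. We have $T_{0}(A)=\Omega_{A}$ and
\begin{equation} \label{eq:T1}
T_{1}(A)=\ker \bigl(d:I/I^{2} \rightarrow A \otimes V^{\ast}\bigr).
\end{equation}
The composite $\od:R \rightarrow \Omega_{R} \rightarrow \BL$ is a chain map,
and it satisfies
\begin{equation} \label{eq:leibniz}
\od(rr')=\ve(r)\,\od r'+\ve(r')\,\od r \quad \text{for } r,\,r' \in R.
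\end{equation}

\begin{lem} \label{lem:low}
If $i \ge 1$ and $k \le i+1$, then $T_{i}(A)_{k}=0$.
\end{lem}

\begin{proof}
We may compute $T_{i}(A)$ as $H_{i}(\Omega_{R})$. By \eqref{eq:W}, the degree
of a monomial $w_{1} \cdots w_{l}\,dw$ exceeds its homological degree by
$l+1$. So, in homological degree $i$, the module $\Omega_{R}$ vanishes in
degrees $\le i$, and is equal to $dW_{i}$ in degree $i+1$. Suppose that
$w \in W_{i}$ and that $dw$ is a cycle. Then $d(\partial w)=0$, and
contraction with the Euler derivation gives $(i+1)\,\partial w=0$. Since
$H_{i}(R)=0$, the element $w$ is a boundary, and hence is decomposable. This
forces $w=0$.
\end{proof}

\subsection{The Casimir defect.}
\label{subsec:defect}

Let $\tg:=\Fg \oplus \BC z$, with $z$ central. Every graded $G$-module is a
$\tg$-module, where $z$ acts in degree $k$ as multiplication by $k$; we place
$\tg$ itself in degree $0$. Choose an orthonormal basis $x_{1},\,\dots,\,
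x_{m}$ of $\Fg$, and put $x_{0}:=\sqrt{-(\lambda,\,\lambda)}\,z$. Unless
indicated otherwise, sums over $a$ run from $0$ to $m$. We define
\begin{equation*}
\Delta:=2(\lambda,\,\rho)\,z-\sum_{a}x_{a}^{2}, \qquad
t:=-\sum_{a}x_{a} \otimes x_{a}.
\end{equation*}
The operator $\Delta$ commutes with all homomorphisms of graded $G$-modules,
and acts on a copy of $V(\nu)^{\ast}$ in degree $k$ by the scalar
$c(k\lambda)-c(\nu)$. In particular, $\Delta=0$ on $A$. On a tensor product
of two graded $G$-modules, we have
\begin{equation} \label{eq:coproduct}
\Delta=\Delta \otimes 1+1 \otimes \Delta+2t.
\end{equation}
Applying this to the multiplication map of an equivariant $A$-module $N$, we
obtain
\begin{equation} \label{eq:symbol}
\Delta(fn)=f\,\Delta n-2\sum_{a}(x_{a}f)(x_{a}n)
\quad \text{for } f \in A,\ n \in N.
\end{equation}
For $N=A$, this becomes Kostant's quadratic relation
\begin{equation} \label{eq:kostant}
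\sum_{a}(x_{a}f)(x_{a}f')=0 \quad \text{for } f,\,f' \in A.
\end{equation}

\begin{lem} \label{lem:positive}
Let $N$ be a graded $G$-module.

{\rm (1)} If $N$ is strictly bounded, then $t$ is invertible on
$K_{1} \otimes N$.

{\rm (2)} If $N$ is bounded and $p \ge 2$, then $\Delta-1 \otimes \Delta$ is
diagonalizable on $K_{p} \otimes N$, with positive eigenvalues.
\end{lem}

\begin{proof}
Take irreducible submodules $V(\mu)^{\ast} \subset K_{p}$ and $V(\nu)^{\ast}
\subset N_{k}$, where $p \ge 1$; note that $\mu \le p\lambda$. On a
constituent $V(\eta)^{\ast}$ of their tensor product, the operator
$\sum_{a \ge 1}x_{a} \otimes x_{a}$ acts by the scalar
$\frac{1}{2}(c(\eta)-c(\mu)-c(\nu))$, which is at most $(\mu,\,\nu)$ because
$\eta \le \mu+\nu$. Since $\nu$ is dominant, $(\mu,\,\nu) \le
p(\lambda,\,\nu)$. Hence $t$ is diagonalizable on $V(\mu)^{\ast} \otimes
V(\nu)^{\ast}$, and its eigenvalues are at least
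\begin{equation*}
p\bigl(k(\lambda,\,\lambda)-(\lambda,\,\nu)\bigr).
\end{equation*}
This number is nonnegative if $N$ is bounded, and positive if $N$ is strictly
bounded, which gives (1). If $p \ge 2$, then $\mu \ne p\lambda$ by
Remark~\ref{rem:bounded}, so that $\Delta \otimes 1$ acts by the positive
scalar $c(p\lambda)-c(\mu)$. Now (2) follows from \eqref{eq:coproduct}.
\end{proof}

\section{Cotangent homology of the cone.}

\subsection{Degrees of the cotangent homology.}
\label{subsec:main}

Recall that $\tau(A)$ denotes the torsion submodule of $\Omega_{A}$. Since
$\widehat{X}$ is smooth away from its vertex, $\tau(A)$ consists of the
differentials that vanish on $\widehat{X} \setminus \{0\}$. Here is our main
result, which we prove in \S\ref{subsec:prf-main}.

\begin{thm} \label{thm:main}
Let $A=\bigoplus_{k \ge 0}V(k\lambda)^{\ast}$, where $\lambda$ is any nonzero
dominant weight of any simply connected complex semisimple group $G$.

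{\rm (1)} The module $\tau(A)$ is concentrated in degree $2$.

{\rm (2)} For every $i \ge 1$, the module $T_{i}(A)$ is concentrated in
degree $i+2$.
\end{thm}

\subsection{The augmented cotangent complex.}
\label{subsec:aug}

An element $\gamma=\sum_{a}x_{a} \otimes \gamma_{a}$ of $\tg \otimes A$
operates on every equivariant $A$-module $N$ by
\begin{equation*}
\gamma \cdot n:=\sum_{a}\gamma_{a}\,(x_{a}n),
\end{equation*}
and this operation commutes with homomorphisms of equivariant $A$-modules. We
define equivariant submodules of $\tg \otimes A$ by
\begin{equation*}
\Fs:=\bigl\{\gamma \in \tg \otimes A \mid \gamma \cdot f=0 \text{ for all }
f \in A\bigr\}, \qquad \Gamma:=A\,\Fs_{1} \subset \Fs,
\end{equation*}
where $\Fs_{1}$ is the part of $\Fs$ of degree $1$. If $\gamma \in \Fs$, then
the map $n \mapsto \gamma \cdot n$ is $A$-linear. In particular, for
$N=\tg \otimes A$ we get $\gamma \cdot \gamma'=\sum_{a,b}[x_{a},\,x_{b}]
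\otimes \gamma_{a}\gamma_{b}'$, and therefore
\begin{equation} \label{eq:skew}
\gamma \cdot \gamma'=-\gamma' \cdot \gamma
\quad \text{for } \gamma,\,\gamma' \in \Fs.
\end{equation}

Consider the homomorphism of equivariant $A$-modules
\begin{equation*}
\iota:\Omega_{A} \rightarrow \tg \otimes A, \qquad
\iota(df):=\sum_{a}x_{a} \otimes x_{a}f.
\end{equation*}

\begin{lem} \label{lem:iota}
The image of $\iota$ lies in $\Gamma$, and its kernel is $\tau(A)$. Moreover,
$\tau(A)$ is strictly bounded, and it vanishes in degrees $\le 1$.
\end{lem}

\begin{proof}
The image lies in $\Fs$ by \eqref{eq:kostant}, and hence in $\Gamma$ because
$\Omega_{A}$ is generated in degree $1$. The vector fields $x_{a}$ span the
tangent spaces of the orbit $\widehat{X} \setminus \{0\}$, so that $\ker
\iota \subset \tau(A)$; equality holds because $\tg \otimes A$ is
torsion-free.

For $f \in V^{\ast}$ and $k \ge 1$, the $x_{0}$-component of
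$\iota(f^{k-1}df)$ is $\sqrt{-(\lambda,\,\lambda)}\,f^{k}$. Hence $f^{k-1}df
\notin \tau(A)$ if $f \ne 0$. For $k=1$, this gives the last assertion.
Finally, $(\Omega_{A})_{k}$ is a quotient of $(V^{\ast})^{\otimes k}$. By
Remark~\ref{rem:bounded}, it remains to see that $\tau(A)_{k}$ does not have
the weight $-k\lambda$. This weight space of $(\Omega_{A})_{k}$ is spanned by
$f^{k-1}df$, where $f \in V^{\ast}$ is a nonzero vector of weight $-\lambda$,
and so it meets $\tau(A)$ trivially.
\end{proof}

We also write $\iota$ for the map $\BL \rightarrow \Gamma$ that is the
composite $\BL_{0} \rightarrow \Omega_{A} \rightarrow \Gamma$ on $\BL_{0}$,
and is zero on $\BL_{n}$ for $n \ge 1$. Then
\begin{equation} \label{eq:iota}
\iota(\od r)=\sum_{a}x_{a} \otimes \ve(x_{a}r)
\quad \text{for all } r \in R.
\end{equation}
The augmented cotangent complex is
\begin{equation*}
\CC:=\Bigl(\cdots \stackrel{\partial}{\longrightarrow} \BL_{1}
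\stackrel{\partial}{\longrightarrow} \BL_{0}
\stackrel{\iota}{\longrightarrow} \Gamma \longrightarrow 0\Bigr),
\end{equation*}
with $\Gamma$ in homological degree $-1$. We denote its differential by
$\partial'$, so that $\partial'=\partial+\iota$ on $\BL$. By
Lemma~\ref{lem:iota},
\begin{equation} \label{eq:homology}
H_{0}(\CC)=\tau(A), \qquad H_{q}(\CC)=T_{q}(A) \quad \text{for } q \ge 1.
\end{equation}

\begin{prop} \label{prop:linear}
The module $\Gamma$ is bounded, and for every $p \ge 0$, the space
$\Tor^{A}_{p}(\BC,\,\Gamma)$ is concentrated in degree $p+1$.
\end{prop}

We prove this in \S\ref{subsec:prf-linear}. The next proposition, proved in
\S\ref{subsec:prf-lift}, is the heart of the argument.

\begin{prop} \label{prop:lift}
There exist a complex $\overline{F}$ of $A$-modules, bounded below in
homological degree, and $A$-linear chain maps $\overline{\pi},\,
\overline{\psi}:\overline{F} \rightarrow \CC$ such that $\overline{\pi}$ is a
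quasi-isomorphism and
\begin{equation*}
H_{q}(\overline{\psi})=\Delta \circ H_{q}(\overline{\pi})
\quad \text{for all } q.
\end{equation*}
In particular, $\Delta$ is $A$-linear on each $H_{q}(\CC)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:linear}.}
\label{subsec:prf-linear}

We need two known results. Call a set $\Xi$ of dominant weights upward closed
if it contains every dominant weight that lies above one of its elements. For
a finite-dimensional $G$-module $M$, let $M[\Xi]$ be the sum of the isotypic
components of $M$ whose highest weights are in $\Xi$.

\begin{thm}[{\cite[Chapter~27]{Lu}}] \label{thm:lusztig}
Let $M_{0},\,\dots,\,M_{n}$ be finite-dimensional $G$-modules. Then
$M_{0} \otimes \cdots \otimes M_{n}$ has a basis with the following property:
for every $1 \le j \le n$ and every upward closed set $\Xi$, the subspace
\begin{equation*}
M_{0} \otimes \cdots \otimes M_{j-2} \otimes (M_{j-1} \otimes M_{j})[\Xi]
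\otimes M_{j+1} \otimes \cdots \otimes M_{n}
\end{equation*}
is spanned by a subset of this basis.
\end{thm}

\begin{rem}
The basis is the specialization at $q=1$ of the canonical basis of the
corresponding tensor product of $U_{q}(\Fg)$-modules. Indeed, direct sums of
simple modules are based modules in the sense of \cite[\S27.1]{Lu}, and in a
based module $M$, the submodule $M[\Xi]$ is spanned by basis elements
\cite[27.1.8]{Lu}. Based modules have a tensor product \cite[27.3.2]{Lu},
which is associative \cite[27.3.6]{Lu}, and the uniqueness in
\cite[27.3.2]{Lu} shows that a tensor product of submodules spanned by basis
elements is again spanned by basis elements. All of this takes place over
$\mathbb{Z}[q,\,q^{-1}]$, and the specialized submodules are identified by
their characters.
\end{rem}

The second result is Backelin's criterion, in its version for modules over
the Koszul algebra $A$.

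\begin{thm}[{see \cite[Chapter~2, \S4]{PP}}] \label{thm:backelin}
Let $U$ be a finite-dimensional space placed in degree $0$, let $Q' \subset U
\otimes V^{\ast}$ be a subspace, and put $N:=(U \otimes A)/AQ'$. Suppose that
for every $n \ge 1$, the subspaces
\begin{equation} \label{eq:lattice}
Q' \otimes (V^{\ast})^{\otimes (n-1)}, \qquad
U \otimes (V^{\ast})^{\otimes (j-1)} \otimes Q \otimes
(V^{\ast})^{\otimes (n-j-1)} \quad (1 \le j \le n-1)
\end{equation}
of $U \otimes (V^{\ast})^{\otimes n}$ generate a distributive lattice. Then
$\Tor^{A}_{p}(\BC,\,N)$ is concentrated in degree $p$ for every $p \ge 0$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The projection $\tg \otimes A \rightarrow \Fg \otimes A$ is injective on
$\Fs$, since $(z \otimes f) \cdot f'=ff'$ for $f' \in A_{1}$ and $A$ is a
domain. Let $Q' \subset \Fg \otimes V^{\ast}$ be the image of $\Fs_{1}$; then
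$\Gamma \cong AQ' \subset \Fg \otimes A$. We identify $\Fg \otimes V^{\ast}$
with the dual of $\Fg \otimes V$ by the Killing form, and we put
\begin{equation*}
\Xi:=\bigl\{\nu \text{ dominant} \mid
(\nu,\,\lambda) > (\lambda,\,\lambda)\bigr\}.
\end{equation*}
This set is upward closed because $\lambda$ is dominant.

\begin{claim*}
The space $Q'$ is the annihilator of $(\Fg \otimes V)[\Xi]$.
\end{claim*}

\noindent
{\it Proof of Claim.}
View $\gamma' \in \Fg \otimes V^{\ast}$ as a linear map $V \rightarrow \Fg$.
For $\ell \in V^{\ast}$, the element $\gamma'+z \otimes \ell$ lies in $\Fs$
if and only if $\gamma'(v)\,v=\ell(v)\,v$ for all $v \in \widehat{X}$. If we
only know that $\gamma'(v)\,v \in \BC v$ for all $v \in \widehat{X}$, then
the factor of proportionality is a regular function on $\widehat{X} \setminus
\{0\}$, homogeneous of degree $1$, and so it belongs to
$H^{0}(X,\,\CO_{X}(1))=V^{\ast}$. Hence $\gamma' \in Q'$ if and only if
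$\gamma'(gv_{\lambda}) \in \mathrm{Ad}(g)\,\Fp$ for all $g \in G$, where
$\Fp \subset \Fg$ is the stabilizer of $\BC v_{\lambda}$. The orthogonal
complement of $\Fp$ is the sum $\Fu$ of the root spaces $\Fg_{\beta}$ with
$(\beta,\,\lambda) > 0$. Thus $Q'$ is the annihilator of the $G$-submodule
$Z \subset \Fg \otimes V$ generated by $\Fu \otimes v_{\lambda}$.

If a finite-dimensional $G$-module is generated by a $B$-stable subspace,
then each of its highest weights is a weight of that subspace, because the
image of the subspace in an irreducible quotient contains the highest weight
line. Hence all highest weights of $Z$ lie in $\Xi$. On the other hand,
$\Fg \otimes V$ is generated by $\Fg \otimes v_{\lambda}$, so that
$(\Fg \otimes V)/Z$ is generated by a quotient of the $B$-module $(\Fg/\Fu)
\otimes v_{\lambda}$. The weights of the latter are of the form
$\lambda+\beta$ with $(\beta,\,\lambda) \le 0$. So no highest weight of
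$(\Fg \otimes V)/Z$ lies in $\Xi$, and we conclude that
$Z=(\Fg \otimes V)[\Xi]$, as claimed.

\medskip

By the claim, $Q'$ (placed in degree $1$) is bounded, and hence so is the
quotient $\Gamma$ of $A \otimes Q'$.

The submodule $V(2\lambda) \subset V \otimes V$ is equal to $(V \otimes
V)[\Xi']$, where $\Xi'$ is the upward closed set of dominant weights
$\ge 2\lambda$. Apply Theorem~\ref{thm:lusztig} with $M_{0}=\Fg$ and
$M_{1}=\cdots=M_{n}=V$, and pass to the dual basis. By the claim, each of the
subspaces \eqref{eq:lattice}, for $U=\Fg$, is spanned by a subset of this one
basis. So they generate a distributive lattice, and
Theorem~\ref{thm:backelin} applies to $N=(\Fg \otimes A)/AQ'$. Since
$\Fg \otimes A$ is free and $AQ' \subset \Fg \otimes \Fm$, we have
$\Tor^{A}_{p}(\BC,\,\Gamma) \cong \Tor^{A}_{p+1}(\BC,\,N)$ for all $p \ge 0$,
and the proposition follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lift}.}
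\label{subsec:prf-lift}

We write $|\alpha|$ for the homological degree of $\alpha$. The differentials
of $\BL \otimes_{A} \BL$ and $\BL \otimes_{A} \CC$ are, respectively,
\begin{align*}
D(\alpha \otimes \alpha') & =
 \partial\alpha \otimes \alpha'+(-1)^{|\alpha|}\alpha \otimes \partial\alpha', \\
D'(\alpha \otimes y) & =
 \partial\alpha \otimes y+(-1)^{|\alpha|}\alpha \otimes \partial' y.
\end{align*}
We begin by differentiating the relation \eqref{eq:kostant} on the level of
complexes.

\begin{claim} \label{c:kappa}
There is an $A$-linear map $\kappa:\BL \otimes_{A} \BL \rightarrow \BL$,
raising the homological degree by one, such that
\begin{equation*}
(\partial\kappa+\kappa D)(\alpha \otimes \alpha')=
\iota(\alpha) \cdot \alpha'+\iota(\alpha') \cdot \alpha
\quad \text{for all } \alpha,\,\alpha' \in \BL.
\end{equation*}
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:kappa}.}
Each $x_{a}$ acts on $R$ as a derivation of homological degree $0$ commuting
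with $\partial$, and so defines an $R$-linear chain map $\Omega_{R}
\rightarrow R$. Hence we have an $R$-linear chain map
\begin{equation*}
\Phi:\Omega_{R} \otimes_{R} \Omega_{R} \rightarrow R, \qquad
\Phi(dr \otimes dr')=\sum_{a}(x_{a}r)(x_{a}r').
\end{equation*}
By \eqref{eq:kostant}, $\Phi$ takes values in $J:=\ker \ve$. The DG ideal $J$
is acyclic, and $\Omega_{R} \otimes_{R} \Omega_{R}$ is semifree. Therefore
$\Phi$, as a map to $J$, is null-homotopic through an $R$-linear homotopy.

By \eqref{eq:leibniz}, the restriction of $\od$ to $J$ is an $R$-linear chain
map $J \rightarrow \BL$. So $\od \circ \Phi$ is also null-homotopic through
an $R$-linear homotopy. As $J$ acts by zero on $\BL$, both $\od \circ \Phi$
and this homotopy factor through $A \otimes_{R} (\Omega_{R} \otimes_{R}
\Omega_{R})=\BL \otimes_{A} \BL$; let $\kappa$ be the map induced by the
homotopy. By \eqref{eq:leibniz} and \eqref{eq:iota},
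\begin{align*}
\od\,\Phi(dr \otimes dr')
 & = \sum_{a}\ve(x_{a}r)\,\od(x_{a}r')+\sum_{a}\ve(x_{a}r')\,\od(x_{a}r) \\
 & = \iota(\od r) \cdot \od r'+\iota(\od r') \cdot \od r.
\end{align*}
The elements $\od r$ generate $\BL$ over $A$, and both sides of the asserted
formula are $A$-bilinear because $\iota$ takes values in $\Fs$. The claim
follows.

\medskip

By \eqref{eq:symbol}, the symbol of $\Delta$ on $\CC$ is, up to the factor
$-2$, the map $\alpha \otimes y \mapsto \iota(\alpha) \cdot y$. The
augmentation allows us to remove the second term in Claim~\ref{c:kappa}.

\begin{claim} \label{c:h}
There is an $A$-linear map $h:\BL \otimes_{A} \CC \rightarrow \CC$, raising
the homological degree by one, such that
\begin{equation*}
(\partial' h+hD')(\alpha \otimes y)=\iota(\alpha) \cdot y
\quad \text{for all } \alpha \in \BL,\ y \in \CC.
\end{equation*}
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:h}.}
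For $\alpha,\,\alpha' \in \BL$ and $\gamma \in \Gamma$, we put
\begin{equation*}
h(\alpha \otimes \alpha'):=\kappa(\alpha \otimes \alpha'), \qquad
h(\alpha \otimes \gamma):=-(-1)^{|\alpha|}\,\gamma \cdot \alpha;
\end{equation*}
the second formula is $A$-bilinear since $\Gamma \subset \Fs$. The values of
$\kappa$ have positive homological degree, so that
$\partial'\kappa=\partial\kappa$. Hence, by Claim~\ref{c:kappa},
\begin{align*}
(\partial' h+hD')(\alpha \otimes \alpha')
 & = (\partial\kappa+\kappa D)(\alpha \otimes \alpha')
     +(-1)^{|\alpha|}h\bigl(\alpha \otimes \iota(\alpha')\bigr) \\
 & = \iota(\alpha) \cdot \alpha'+\iota(\alpha') \cdot \alpha
     -\iota(\alpha') \cdot \alpha
   = \iota(\alpha) \cdot \alpha'.
\end{align*}
Next, the operation of $\gamma$ commutes with $\partial$ and $\iota$, and
$\iota(\alpha)=0$ unless $|\alpha|=0$. Therefore
\begin{align*}
(\partial' h+hD')(\alpha \otimes \gamma)
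 & = -(-1)^{|\alpha|}\,\gamma \cdot \partial\alpha-\gamma \cdot \iota(\alpha)
     +(-1)^{|\alpha|}\,\gamma \cdot \partial\alpha \\
 & = \iota(\alpha) \cdot \gamma \qquad \text{by \eqref{eq:skew}}.
\end{align*}
This establishes the claim.

\medskip

Now regard $\CC$ as a DG $R$-module through $\ve$, and choose an $R$-linear
quasi-isomorphism $\pi:F \rightarrow \CC$ with $F=R \otimes Y$ semifree,
where $Y$ is the span of an $R$-basis. We denote the differential of $F$ by
$\partial$. Define a $\BC$-linear map $\eta:F \rightarrow \CC$, raising the
homological degree by one, by
\begin{equation*}
\eta(r \otimes b):=h\bigl(\od r \otimes \pi(b)\bigr)
\quad \text{for } r \in R,\ b \in Y.
\end{equation*}
It follows from \eqref{eq:leibniz} that
\begin{equation*}
\eta(ru)=h\bigl(\od r \otimes \pi(u)\bigr)+\ve(r)\,\eta(u)
\quad \text{for all } r \in R,\ u \in F.
\end{equation*}
We have $\partial(ru)=(\partial r)u+(-1)^{|r|}r\,\partial u$ and
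$\ve(\partial r)=0$, and $\ve(r)=0$ unless $|r|=0$. Consequently,
\begin{align*}
(\partial'\eta+\eta\partial)(ru)
 & = (\partial' h+hD')\bigl(\od r \otimes \pi(u)\bigr)
     +\ve(r)\,(\partial'\eta+\eta\partial)(u) \\
 & = \iota(\od r) \cdot \pi(u)+\ve(r)\,(\partial'\eta+\eta\partial)(u)
     \qquad \text{by Claim~\ref{c:h}}.
\end{align*}
On the other hand, \eqref{eq:symbol} and \eqref{eq:iota} give
\begin{equation*}
\Delta\pi(ru)=\Delta\bigl(\ve(r)\,\pi(u)\bigr)
 =\ve(r)\,\Delta\pi(u)-2\,\iota(\od r) \cdot \pi(u).
\end{equation*}
These two formulas show that
\begin{equation*}
\psi:=\Delta \circ \pi+2(\partial'\eta+\eta\partial):F \rightarrow \CC
\end{equation*}
is $R$-linear. By construction, $\psi$ is a chain map, and it induces the
same map on homology as $\Delta \circ \pi$.

Since $J$ acts by zero on $\CC$, the maps $\pi$ and $\psi$ factor through
$A$-linear chain maps $\overline{\pi},\,\overline{\psi}$ from
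$\overline{F}:=A \otimes_{R} F$ to $\CC$. The projection $F \rightarrow
\overline{F}$ is a quasi-isomorphism, so these maps have the required
properties. Proposition~\ref{prop:lift} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{subsec:prf-main}

We abbreviate $H_{q}:=H_{q}(\CC)$ for $q \ge -1$. In view of
\eqref{eq:homology}, we have to show that $H_{q}$ is concentrated in degree
$q+2$ for each $q \ge 0$. The module $H_{-1}$ is bounded by
Proposition~\ref{prop:linear}. For $q \ge 0$, the module $H_{q}$ is strictly
bounded, by Lemma~\ref{lem:iota} if $q=0$ and by \eqref{eq:W} if $q \ge 1$.

\begin{claim} \label{c:socle}
We have $\Fm H_{q}=0$ for all $q \ge 0$.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:socle}.}
By Proposition~\ref{prop:lift}, the operator $\Delta$ is $A$-linear on
$H_{q}$. According to \eqref{eq:symbol}, this means that the multiplication
map $V^{\ast} \otimes H_{q} \rightarrow H_{q}$ vanishes on the image of $t$.
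But $t$ is invertible on $V^{\ast} \otimes H_{q}$ by
Lemma~\ref{lem:positive}\,(1), and $V^{\ast}$ generates $\Fm$.

\medskip

Next, consider the double complex $K_{p} \otimes \CC_{q}$, $p \ge 0$,
$q \ge -1$, and let $\mathbb{H}_{n}$ denote the homology of its total
complex. Filtering by $p$, we obtain a convergent spectral sequence of graded
$G$-modules
\begin{equation*}
E^{1}_{p,q}=K_{p} \otimes H_{q}, \qquad
E^{2}_{p,q}=\Tor^{A}_{p}(\BC,\,H_{q})
\ \Longrightarrow \ \mathbb{H}_{p+q}.
\end{equation*}

\begin{claim} \label{c:edge}
We have $E^{2}_{0,q}=E^{\infty}_{0,q}$ for all $q$.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:edge}.}
The operator $\Delta$ acts on the spectral sequence, because all of its
differentials are homomorphisms of graded $G$-modules. A second endomorphism
comes from Proposition~\ref{prop:lift}. Namely, the $A$-linear maps
$\overline{\pi}$ and $\overline{\psi}$ induce morphisms $E(\overline{\pi})$
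and $E(\overline{\psi})$ from the spectral sequence of $K_{p} \otimes
\overline{F}_{q}$ to ours, and $E(\overline{\pi})$ is an isomorphism from the
first page on. Put
\begin{equation*}
\Theta:=\Delta-E(\overline{\psi}) \circ E(\overline{\pi})^{-1}.
\end{equation*}
Then $\Theta$ acts on every page $E^{r}$, $r \ge 1$, and commutes with the
differentials $d^{r}$. On $E^{1}_{p,q}=K_{p} \otimes H_{q}$, it is the
operator $\Delta-1 \otimes \Delta$. This operator is zero for $p=0$, while
for $p \ge 2$ it is diagonalizable with positive eigenvalues, by
Lemma~\ref{lem:positive}\,(2). Both properties pass to the subquotients
$E^{r}_{p,q}$. Hence the differential
\begin{equation*}
d^{r}:E^{r}_{r,\,q-r+1} \rightarrow E^{r}_{0,q}
\end{equation*}
is zero for every $r \ge 2$. As no nonzero differential leaves the column
$p=0$, the claim follows.

\medskip

Let $q \ge 0$. By Claims~\ref{c:socle} and \ref{c:edge},
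$H_{q}=H_{q}/\Fm H_{q}=E^{2}_{0,q}$ is isomorphic to a graded subspace of
$\mathbb{H}_{q}$. The module $\Gamma$, in homological degree $-1$, is a
subcomplex of $\CC$, and the quotient is the complex $\BL$ of free modules.
This gives an exact sequence
\begin{equation*}
\Tor^{A}_{q+1}(\BC,\,\Gamma) \longrightarrow \mathbb{H}_{q}
\longrightarrow H_{q}(\BC \otimes_{A} \BL).
\end{equation*}
The left term is concentrated in degree $q+2$ by
Proposition~\ref{prop:linear}, and the right term is concentrated in degree
$q+1$ by \eqref{eq:W}. Thus $H_{q}$ can be nonzero only in degrees $q+1$ and
$q+2$. The degree $q+1$ is excluded by Lemma~\ref{lem:iota} if $q=0$, and by
Lemma~\ref{lem:low} if $q \ge 1$. The proof of Theorem~\ref{thm:main} is now
complete. \qed

\section{The square of the ideal and a character formula.}

\subsection{The square of the ideal.}
\label{subsec:square}

We first translate Theorem~\ref{thm:main}\,(1) into a statement about
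$\CI_{X}^{2}$. The translation is due to Wahl \cite{W2}; we repeat the short
argument.

\begin{cor} \label{cor:wahl}
We have $H^{1}(\BP(V),\,\CI_{X}^{2}(k))=0$ for every integer $k \ne 2$.
\end{cor}

\begin{proof}
We may assume that $X \ne \BP(V)$. Then $H^{1}(\CI_{X}(k))=0$ for all $k$,
since $S_{k} \rightarrow H^{0}(X,\,\CO_{X}(k))$ is surjective. Hence
$H^{1}(\CI_{X}^{2}(k))$ is the cokernel of $I_{k} \rightarrow
H^{0}((\CI_{X}/\CI_{X}^{2})(k))$. Let $\widetilde{\Omega}$ be the sheaf on
$X$ associated with $\Omega_{A}$. As $\widehat{X} \setminus \{0\}$ is smooth,
the conormal sequence
\begin{equation*}
0 \longrightarrow (\CI_{X}/\CI_{X}^{2})(k) \longrightarrow
\CO_{X}(k-1) \otimes V^{\ast} \longrightarrow \widetilde{\Omega}(k)
\longrightarrow 0
\end{equation*}
is exact. It identifies $H^{0}((\CI_{X}/\CI_{X}^{2})(k))$ with the preimage
of $\tau(A)_{k}$ in $A_{k-1} \otimes V^{\ast}$. Since $(\Omega_{A})_{k}=
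(A_{k-1} \otimes V^{\ast})/dI_{k}$, we obtain $H^{1}(\CI_{X}^{2}(k)) \cong
\tau(A)_{k}$, and Theorem~\ref{thm:main}\,(1) applies.
\end{proof}

The symbolic square $I^{(2)}=\bigoplus_{k}H^{0}(\CI_{X}^{2}(k))$ consists of
the elements of $I$ all of whose partial derivatives lie in $I$. So
\eqref{eq:T1} says that $T_{1}(A)=I^{(2)}/I^{2}$, and the case $i=1$ of
Theorem~\ref{thm:main}\,(2) reads as follows.

\begin{cor} \label{cor:symbolic}
We have $(I^{(2)})_{k}=(I^{2})_{k}$ for every $k \ne 3$. In particular,
$I^{2}=I^{(2)} \cap S_{\ge 4}$, and $I^{(2)}$ is generated by the cubics
singular along $X$ together with the products of two quadrics vanishing on
$X$.
\end{cor}

\subsection{Characters of the cotangent homology.}
\label{subsec:char}

Square brackets denote classes in the representation ring of $G$. Since
$R \rightarrow A$ is a quasi-isomorphism, the classes $[W_{n}]$ are
determined recursively by the identity of power series
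\begin{equation} \label{eq:series}
\sum_{k \ge 0}[A_{k}]\,u^{k}=
\prod_{n \text{ even}} \Bigl(\sum_{l \ge 0}[\Sym^{l}W_{n}]\,u^{l(n+1)}\Bigr)
\prod_{n \text{ odd}}
\Bigl(\sum_{l \ge 0}(-1)^{l}[{\textstyle\bigwedge}^{l}W_{n}]\,u^{l(n+1)}\Bigr).
\end{equation}
We put $\overline{T}_{0}:=\tau(A)$, and $\overline{T}_{i}:=T_{i}(A)$ for
$i \ge 1$.

\begin{cor} \label{cor:char}
For every $i \ge 0$, we have
\begin{equation*}
(-1)^{i}\,[\overline{T}_{i}]=
\sum_{n=0}^{i+1}(-1)^{n}\,[W_{n}]\,[A_{i+1-n}]
-[A_{i+2}]-\bigl[H^{0}(X,\,\Omega_{X}^{1}(i+2))\bigr].
\end{equation*}
\end{cor}

\begin{proof}
Let $k:=i+2$. By \eqref{eq:W}, the sum over $n$ is the Euler characteristic
of $\BL$ in degree $k$. By Theorem~\ref{thm:main}, it is equal to
$[(\Omega_{A}/\tau(A))_{k}]+(-1)^{i}[\overline{T}_{i}]$. Now
$(\Omega_{A}/\tau(A))_{k}$ is the image of $A_{k-1} \otimes V^{\ast}$ in
$H^{0}(\widetilde{\Omega}(k))$, and contraction with the Euler vector field
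gives an exact sequence
\begin{equation*}
0 \longrightarrow H^{0}(X,\,\Omega_{X}^{1}(k)) \longrightarrow
H^{0}(\widetilde{\Omega}(k)) \longrightarrow A_{k}.
\end{equation*}
The induced map $A_{k-1} \otimes V^{\ast} \rightarrow A_{k}$ is the
multiplication, which is surjective. The induced map from its kernel to
$H^{0}(X,\,\Omega_{X}^{1}(k))$ is the Gaussian map of the ample line bundles
$\CO_{X}(k-1)$ and $\CO_{X}(1)$, and Kumar \cite{Ku} proved that the Gaussian
map of any two ample line bundles on $G/P$ is surjective. Hence
$[(\Omega_{A}/\tau(A))_{k}]=[A_{k}]+[H^{0}(X,\,\Omega_{X}^{1}(k))]$.
\end{proof}

\begin{ex}
Let $G=SL_{2}$, and let $X$ be the rational normal curve of degree $e$. Then
$\dim A_{k}=ek+1$ and $\dim H^{0}(X,\,\Omega_{X}^{1}(k))=ek-1$ for $k \ge 1$.
From \eqref{eq:series} and Corollary~\ref{cor:char}, we find the following
dimensions:
\begin{equation*}
\begin{array}{c|l|l}
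e & \dim W_{0},\ \dim W_{1},\ \dots &
    \dim \overline{T}_{0},\ \dim \overline{T}_{1},\ \dots \\ \hline
3 & 4,\ 3,\ 2,\ 3,\ 6,\ 11,\ 18,\ \dots & 1,\ 0,\ 0,\ 0,\ 1,\ 2,\ \dots \\
4 & 5,\ 6,\ 8,\ 18,\ 48,\ \dots & 3,\ 1,\ 1,\ 3,\ \dots
\end{array}
\end{equation*}
For $e=4$, the module $T_{1}(A)$ is spanned by the catalecticant cubic. In
particular, the exceptional degrees in Corollaries~\ref{cor:wahl} and
\ref{cor:symbolic} do occur.
\end{ex}

\subsection{Open problem.}
\label{subsec:question}

Corollaries~\ref{cor:wahl} and \ref{cor:symbolic} settle the case $s=2$ of
the following question, which we are not able to answer for larger $s$.

\begin{question}
Let $s \ge 2$. Is it true, for every $G$ and $\lambda$, that
$H^{1}(\CI_{X}^{s}(k))=0$ for all $k \ge 2s-1$, and that
$H^{0}(\CI_{X}^{s}(k))=(I^{s})_{k}$ for all $k \ge 2s$\,?
\end{question}

\end{document}
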